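\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\title{Mutants and intersection graphs:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}{Definition}
}
\newcommand{\eop}{\hspace*{\fill}$\square$}

\begin{document}

\maketitle

\begin{abstract}
\noindent Chmutov and Lando showed that the weight system of a
mutation invariant Vassiliev knot invariant is a function of the
intersection graph. We give a short self-contained proof, by induction
on the number of chords. It needs neither Cunningham's decomposition
of graphs nor Bouchet's theorem on unique representability of prime
circle graphs; the latter comes out as a corollary.
\end{abstract}

\section{Introduction}

For the basic definitions concerning Vassiliev invariants we refer
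to~\cite{CDM}. Knots are oriented, and invariants may take values in
any abelian group.

Suppose a ball meets a knot in two strings. Turn the ball through
$180^\circ$ so that the four endpoints are exchanged in pairs, and
reverse both strings if the orientations require it. The new knot is
a {\it mutant} of the old one.

A Vassiliev invariant of order at most~$n$ gives rise to a function on
chord diagrams with $n$ chords, its {\it weight system}. The {\it
intersection graph} of a diagram has the chords for its vertices and
the pairs of crossing chords for its edges. It was once conjectured
that this graph determines the value of every weight
system~\cite{CDL}. The conjecture fails because some Vassiliev
invariants detect mutation~\cite{MC}; see~\cite{CDM}. S.~Chmutov and
S.~Lando proved that mutation is the only obstruction.

\begin{theorem}[\cite{CL}]\label{main}
Let $v$ be a Vassiliev invariant of order at most~$n$ taking equal
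values on mutant knots. Then its weight system takes equal values on
any two diagrams with $n$ chords whose intersection graphs are
isomorphic.
\end{theorem}

The difficulty is combinatorial: one has to connect any two diagrams
with the same intersection graph by mutations of diagrams
(Theorem~\ref{comb} below). The proof in~\cite{CL}, reproduced
in~\cite{CDM}, imports two substantial results. The first is
W.~Cunningham's canonical split decomposition of a graph~\cite{Cu}.
The second says that a circle graph without splits has only one chord
diagram, up to reflection. C.~Gabor, K.~Supowit and
W.-L.~Hsu~\cite{GSH} obtain it from a structural study of such graphs.
A.~Bouchet~\cite{B} obtains it from a reduction theorem: after
suitable local complementations, some vertex can be deleted without
creating a split. Other approaches to reductions of this kind are
in~\cite{Ge} and, for regular graphs, in~\cite{DFMP}. A version of
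Theorem~\ref{comb} was also found earlier by L.~Ghier~\cite{Gh}, whose
paper we know only through L.~Traldi's account~\cite{T}.

Our proof uses none of these results. The new point is that one need
not look for a good chord to delete. Delete {\it any} chord $x$ from a
diagram admitting no nontrivial mutations. The smaller diagram may
admit many mutations, but they cannot pull apart two chords that stood
on either side of an end of~$x$. By induction this restricts every
other diagram with the same graph, and an argument involving just four
chords then shows that there is no other diagram.

The remaining tools are classical. The $4$-regular graph of a diagram
and the reversal of an arc go back to A.~Kotzig~\cite{K}. Combining
reversals with deletion, and sewing two diagrams along a chord, are
taken from~\cite{B}. Related descriptions of how the two sides of a
split lie on the circle appear in~\cite{Co,CFK}. The passage from
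diagrams to knots follows~\cite{CL}.

Section~\ref{s:shares} fixes the language, Sec.~\ref{s:insep} contains
two lemmas, and Sec.~\ref{s:ind} carries out the induction. Knots
return in Sec.~\ref{s:knots}.

\section{Proof}

\subsection{Shares and mutations of chord diagrams}\label{s:shares}

We write a chord diagram $D$ as a cyclic word in which each letter,
the name of a chord, occurs twice. The set of chords is denoted
by~$V$. For $S\subseteq V$, the diagram $D|S$ consists of the chords
in~$S$, and $D-x$ is $D$ without the chord~$x$. We call $D$ {\it
connected} if its intersection graph is connected. The word $X$ read
backwards is~$\bar X$. A word is {\it closed} if each of its letters
occurs in it twice.

\begin{definition}[cf.~\cite{CDL,CL}]
A set $S\subseteq V$ is a {\it share} if $D=XPYQ$, where the words
$X,Y$ contain only letters from~$S$, and $P,Q$ contain no such
letters. Empty words are allowed. A {\it mutation in~$S$} replaces the
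pair $(X,Y)$ by
$$(Y,X),\qquad (\bar X,\bar Y),\qquad\mbox{or}\qquad(\bar Y,\bar X).$$
We write $D\sim D'$ if a sequence of mutations takes $D$ to~$D'$. A
share is {\it proper} if both $S$ and $V\setminus S$ have at least two
elements.
\end{definition}

In this notation,
\begin{itemize}
\item[(A)] a chord in $S$ crosses a chord outside $S$ exactly when the
former joins $X$ to~$Y$ and the latter joins $P$ to~$Q$.
\end{itemize}
A mutation at most reflects $D|S$, so by (A) it does not change the
intersection graph. We need the converse.

\begin{theorem}[\cite{CL}]\label{comb}
If diagrams $D$ and $D'$ on the same set of chords have the same
intersection graph, then $D\sim D'$.
\end{theorem}

Reflection is a mutation in the share~$V$. Therefore, until
Sec.~\ref{s:knots}, {\it we identify a diagram with its mirror image}
and read subwords in either direction. With this convention, the
mutations of $(X,Y)$ give the same diagrams as those of $(P,Q)$, so we
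may always pass to the complementary share.

The ends of the chords of a nonempty set $S$ cut the circle into arcs,
the {\it $S$-gaps}. Since chords lying on opposite sides of a third
chord do not cross,
\begin{itemize}
\item[(B)] if $D|S$ is connected, then a chord outside $S$ crossing no
chord of $S$ has both ends in one $S$-gap.
\end{itemize}
Applying this to a connected component, we see that a diagram is
disconnected exactly when it is a product of two nonempty closed
words.

In a connected diagram with at least two chords, a one-chord share has
the form $(X,Y)=(a,a)$. Hence only mutations in proper shares can
change a connected diagram. For a proper share of a connected diagram
all the words $X,P,Y,Q$ are nonempty. If such a share has two chords,
then, up to the names of the chords and the order of the words,
$(X,Y)$ is one of
\begin{equation}\label{two}
(uw,\,uw),\qquad (uw,\,wu),\qquad (uwu,\,w).
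\end{equation}

Let $F(D)$ be the $4$-regular multigraph on $V$ having an edge for
each pair of consecutive letters of~$D$. Thus $D$ is an Euler tour
of~$F(D)$. Let $d(S)$ be the number of edges between $S$ and
$V\setminus S$, and $e(S)$ the number of edges with both ends in~$S$.
Counting edges gives
\begin{equation}\label{cut}
d(S)=4|S|-2e(S),\qquad d(R\cup S)+d(R\cap S)\le d(R)+d(S).
\end{equation}
For $\emptyset\ne S\ne V$, the number $d(S)$ is twice the number of
maximal blocks of letters from~$S$ in~$D$. So $S$ is a share if and
only if $d(S)\le4$, and $D$ is connected if and only if $d(S)\ge4$ for
all such~$S$.

\subsection{Inseparable chords}\label{s:insep}

\begin{definition}
A diagram is {\it prime} if it is connected, has at least four chords,
and has no proper share. Two distinct chords are {\it inseparable} if
no proper share contains exactly one of them.
\end{definition}

Both notions depend only on $F(D)$. For a prime diagram, $F(D)$ is a
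simple graph: a loop contradicts connectedness, and the ends of a
multiple edge would form a proper share.

\begin{lemma}\label{delete}
Let $x$ be a chord of a prime diagram~$D$. Then $D-x$ is connected. If
$uxw$ is a subword of~$D$, then $u$ and $w$ are inseparable in $D-x$.
\end{lemma}

\noindent{\bf Proof.} Suppose $D-x=XP$ with $X,P$ closed and nonempty.
As $D$ is connected, one end of $x$ lies strictly inside $X$ and the
other strictly inside~$P$. Then the chords of $X$ form a share of~$D$,
and so do the chords of~$P$. The larger of these shares is proper, a
contradiction.

Now suppose $D-x=XPYQ$ exhibits a proper share $S$ containing exactly
one of $u,w$. The end of $x$ between $u$ and $w$ lies at a junction of
two of the four words. We can therefore assign it to either of the
pairs $(X,Y)$ and $(P,Q)$, and we choose the pair that receives the
other end of~$x$. Then $S\cup\{x\}$ or $S$ is a proper share of~$D$,
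again a contradiction. \eop

\begin{lemma}\label{keep}
Let $u,w$ be inseparable in a connected diagram~$E$, and let
$E'\sim E$. Then $u,w$ are inseparable in~$E'$, and they are joined by
the same number of edges in $F(E')$ as in~$F(E)$.
\end{lemma}

\noindent{\bf Proof.} It suffices to treat one mutation in a proper
share~$S$. Passing to the complement if necessary, assume
$u,w\notin S$. The edges with both ends outside $S$ come from
consecutive letters in $P$ or in~$Q$, so the mutation does not change
them. This proves the assertion about edges. By~(\ref{cut}), it also
shows that $E$ and $E'$ have the same shares disjoint from~$S$.

Suppose that $R_1,R_2$ are complementary proper shares of $E'$ with
$u\in R_1$ and $w\in R_2$. Neither is a share of~$E$, so both
meet~$S$. Since $E'$ is connected, we have in $E'$
$$d(R_1\setminus S)=d(R_2\cup S)\le d(R_2)+d(S)-d(R_2\cap S)\le4+4-4.$$
Thus $R_1\setminus S$ is a share of~$E'$, and hence of~$E$. It
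contains $u$ but not~$w$, so it is not proper. Its complement
contains~$S$, and therefore $R_1\setminus S=\{u\}$. Likewise
$R_2\setminus S=\{w\}$.

So our mutation is also a mutation in the complementary share
$\{u,w\}$. In each of the cases~(\ref{two}), such a mutation either
leaves $F(E)$ unchanged or exchanges the names $u$ and $w$ in it.
Hence $u,w$ remain inseparable, contrary to the choice of~$R_1$. \eop

\medskip
For example, $D=1521324354$ is prime, and its intersection graph is a
pentagon. The diagram $D-5=12132434$ is not prime: its proper shares
are $\{1,2\}$ and $\{3,4\}$. But neither of them separates the chords
surrounding $5$ in the subword $152$, or in the subword~$354$.

\subsection{Proof of Theorem~\ref{comb}}\label{s:ind}

We use induction on $n=|V|$. The connected diagrams with $1\le n\le3$
are $aa$, $abab$, $abcabc$ and $abcacb$, and each is determined by its
labelled intersection graph. Three cases remain.

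\bigskip
\noindent{\bf Case 1: both $D$ and $D'$ are prime.} We show that
$D=D'$. Compare the simple graphs $F=F(D)$ and $F'=F(D')$. Call an
edge {\it red} if it belongs to $F$ only, and {\it blue} if it belongs
to $F'$ only.

\begin{itemize}
\item[(i)] {\it If $uxw$ is a subword of $D$ but not of~$D'$, then
$uw$ is a blue edge.}
\end{itemize}
Indeed, $D-x\sim D'-x$ by induction. By Lemmas~\ref{delete}
and~\ref{keep}, the graphs $F(D-x)$ and $F(D'-x)$ have equally many
edges~$uw$. Deleting $x$ creates a new edge $uw$ in the first graph
and none in the second. So $F'$ has more edges $uw$ than~$F$, which
proves~(i).

\begin{itemize}
\item[(ii)] {\it If $xu$ is red and $xw$ is another edge of~$F$, then
$uw$ is blue. Symmetrically, if $xu$ is blue and $xw$ is another edge
of~$F'$, then $uw$ is red.}
\end{itemize}
To reduce this to~(i), we change the Euler tour. For $D=xAxB$, put
$D*x=x\bar AxB$. This {\it reversal} preserves $F(D)$, and hence
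primality. In the intersection graph it switches the adjacency of
every two neighbors of $x$ and changes nothing else. So we may apply
the same reversals to $D$ and $D'$ without affecting our assumptions
or the colors. Take a chord $y$ crossing~$x$. The tours
\begin{align*}
D&=x\,A_1\,y\,A_2\,x\,A_3\,y\,A_4,\\
D*x&=x\,\bar A_2\,y\,\bar A_1\,x\,A_3\,y\,A_4,\\
(D*y)*x&=x\,A_3\,y\,\bar A_1\,x\,\bar A_2\,y\,A_4
\end{align*}
pair the four edges at $x$ in all three possible ways. We may thus
assume that $uxw$ is a subword of~$D$. It is not a subword of~$D'$,
since $xu$ is red, and (ii) follows from~(i).

Now suppose there is a red edge $xu$, and let $w,z$ be two other
neighbors of $x$ in~$F$. Apply (ii) at~$x$, then at~$u$, then at~$w$:
$$xu\mbox{ is red}\ \Longrightarrow\ uw,\,uz\mbox{ are blue}\
\Longrightarrow\ wz\mbox{ is red}\ \Longrightarrow\ zx\mbox{ is blue}.$$
This is absurd, since $zx$ is an edge of~$F$. So there are no red
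edges and, by symmetry, no blue ones. Thus $D$ and $D'$ are Euler
tours of the same simple graph. By~(i), any two edges consecutive in
$D$ are consecutive in~$D'$, whence $D=D'$.

\bigskip
\noindent{\bf Case 2: the diagrams are connected, and one of them has
a proper share.} Say it is~$D$. Choose a proper share $S$ of $D$ with
the fewest chords, write $D=XPYQ$ accordingly, and pick crossing
chords $a\in S$ and $b\notin S$. We claim that, {\it after at most one
mutation of~$D'$, the set $S$ is a share of $D'$ too}.

With respect to any two of its chords $u,w$, a diagram has one of the
forms
\begin{equation}\label{forms}
u\,A\,w\,K\,u\,B\,w\,L\qquad\mbox{or}\qquad u\,A\,w\,K\,w\,B\,u\,L.
\end{equation}
Call $u,w$ {\it twins} if every other chord crosses both or neither of
them. For twins, the words $AB$ and $KL$ are closed.

Let $S=\{u,w\}$, and write $D'$ as in~(\ref{forms}). By~(\ref{two}),
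either $u,w$ are twins, or one of them, say~$u$, crosses only the
other. For twins, reverse both words of the share $(Aw,Bw)$ or
$(Aw,wB)$, according to the form of~$D'$. If $u$ crosses only~$w$,
then $D'$ has the first form with $AK$ closed, and we exchange the
words of the share $(AwK,w)$. The results are
$$uw\,\bar AK\,uw\,\bar BL,\qquad uw\,\bar AK\bar B\,wu\,L,\qquad
uwu\,BA\,w\,KL,$$
and $S$ is a share in each of them.

Let $|S|\ge3$, and put $E=D|(S\cup\{b\})=XbYb$. For $R\subseteq S$,
the number $d(R)$ is the same in $E$ and in~$D$. Of two complementary
sets of chords of~$E$, one lies in~$S$. So $E$ is connected and, by
the minimality of~$S$, prime. It has fewer than $n$ chords and no
mutation changes it, so $D'|(S\cup\{b\})=E$ by induction. In
particular, $D'|S$ is connected, by Lemma~\ref{delete}. Let us locate
a chord $c\notin S\cup\{b\}$ in~$D'$.
\begin{itemize}
\item If $c$ crosses no chord of~$S$, then by (B) both its ends lie in
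one $S$-gap.
\item Otherwise, by (A) for~$D$, the chords $b$ and $c$ cross the same
chords of~$S$. So they are twins in $D'|(S\cup\{b,c\})$. Write this
diagram as in~(\ref{forms}), with $u=b$ and $w=c$. The letters of $AB$
and those of $KL$ partition $S$ into two shares of~$E$. One of the two
is empty, since otherwise the larger would be proper. In the second
form $K$ is nonempty, because $c$ crosses a chord of~$S$. In all the
remaining cases each end of $c$ is next to an end of~$b$, that is,
lies in the same $S$-gap.
\end{itemize}
Consequently, an $S$-gap of $D'$ containing no end of $b$ carries a
closed word, which is empty because $D'$ is connected. So the chords
outside $S$ occupy at most two $S$-gaps, and the claim is proved.

We can now write $D'=X'P'Y'Q'$ with the letters of $S$ forming
$X',Y'$. Restrict both diagrams to $(V\setminus S)\cup\{a\}$, and also
to $S\cup\{b\}$. By (A) and induction,
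$$aPaQ\sim aP'aQ',\qquad XbYb\sim X'bY'b.$$
Each mutation in the first sequence can be performed in a share not
containing~$a$. It then remains a mutation when $X$ and $Y$ are
substituted for the two letters~$a$. The substitution involves
choosing an end of $a$ and a direction of reading, but the four
results differ by mutations in~$S$. Hence $XPYQ\sim XP'YQ'$.
Substituting $P'$ and $Q'$ for the letters $b$ in the second sequence,
we get $XP'YQ'\sim X'P'Y'Q'$ in the same way. Thus $D\sim D'$.

\bigskip
\noindent{\bf Case 3: the diagrams are disconnected.} A closed subword
forms a share together with an empty word placed anywhere outside it.
So mutations can reverse it or move it to any place. Let $S$ be a
connected component of the intersection graph. By~(B), every $S$-gap
carries a closed word. Moving these words into one gap, we get
$D\sim XP$ and $D'\sim X'P'$, where $X,X'$ consist of the letters
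of~$S$. By induction, $X\sim X'$ and $P\sim P'$ as cyclic words. Each
mutation of one factor can be performed in the product, after moving
the other factor out of the way. Hence $XP\sim XP'\sim X'P'$.
Theorem~\ref{comb} follows. \eop

\medskip
By~(A), the edges of the intersection graph between a proper share and
its complement form a complete bipartite graph, that is, a proper
share defines a {\it split}. So Theorem~\ref{comb} contains the result
of~\cite{B,GSH}: a connected circle graph without splits has a unique
chord diagram, up to reflection.

\subsection{Proof of Theorem~\ref{main}}\label{s:knots}

The circles of chord diagrams are now oriented again. Recall that the
value of the weight system of $v$ on a diagram $D$ with $n$ chords is
\begin{equation}\label{sum}
\sum_{\varepsilon\in\{\pm1\}^n}
\varepsilon_1\cdots\varepsilon_n\,v(K_\varepsilon),
\end{equation}
where $K$ is any singular knot with the diagram~$D$, and
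$K_\varepsilon$ is obtained by resolving its double points with the
signs~$\varepsilon_i$. Given two diagrams with isomorphic intersection
graphs, name the corresponding chords alike. By Theorem~\ref{comb},
and since reflection is a mutation, we only have to compare $D=XPYQ$
with a diagram $D'$ obtained by one mutation of $(X,Y)$.

Let $p_1,p_2,p_3,p_4$ be the consecutive vertices of a square
inscribed in the equator of a ball. Place a small cross inside the
ball for each chord of the share, and one outside for each other
chord. Join the crosses by arcs in general position so as to get a
singular knot $K$ with the following route. It runs inside the ball
from $p_1$ to $p_2$, visiting the crosses in the order~$X$; then
outside to $p_3$ in the order~$P$; then inside to $p_4$ in the
order~$Y$; and then outside to $p_1$ in the order~$Q$. Its chord
diagram is~$D$.

There are three half-turns of the ball permuting the points $p_i$ as
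$(13)(24)$, $(12)(34)$ and $(14)(23)$. Apply them to the part of $K$
inside the ball, reversing both strings in the last two cases. The
resulting singular knots have the diagrams $YPXQ$, $\bar XP\bar YQ$
and $\bar YP\bar XQ$. Let $K'$ be the one corresponding to~$D'$.
Neither a rotation nor the reversal of both branches changes the sign
of a crossing. So $K'_\varepsilon$ is a mutant of $K_\varepsilon$ for
every~$\varepsilon$, and the sums~(\ref{sum}) for $K$ and $K'$ agree
term by term. \eop

\end{document}
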